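\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title[A power improvement for bounded damping]{A Power Improvement for Bounded Damping on Almost Every Flat Two-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that, on almost every flat two-torus, the rate $t^{-1/2}$ for the square root of the energy of damped waves improves by a fixed power, whatever the damping. Every nonzero nonnegative bounded measurable damping gives $O(t^{-1/2-1/68})$. If the damping is bounded below on some open set, for instance if it is continuous, the rate is $O(t^{-3/5})$. The null set of exceptional tori does not depend on the damping, and no universal exponent can exceed $2/3$. The rate $t^{-3/5}$ also holds for arbitrary bounded damping in the partially rectangular domains of Burq and Hitrik. The proof compares the force needed to confine a quasimode to a strip with the measure of the set where that force can act. This measure is controlled by a sublevel estimate for sums of plane waves and by Diophantine properties of the lengths of closed geodesics.
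\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Background}
Let $X=\R^2/\Gamma$ be a flat torus, with Lebesgue measure $m$ normalized to have mass one. This paper concerns the equation
\begin{equation}\label{eq:wave}
 \partial_t^2u-\Delta u+W\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
under the sole assumption
\begin{equation}\label{eq:W}
 0\le W\in L^\infty(X),\qquad \int_XW\dd m>0.
\end{equation}
Put $E(u,t)=\frac12\int_X(|\nabla u|^2+|\partial_tu|^2)\dd m$. We say that $W$ \emph{gives the rate} $t^{-\alpha}$ if all solutions satisfy
\begin{equation}\label{eq:rate}
 E(u,t)^{1/2}\le C_Wt^{-\alpha}\bigl(\norm{u_0}_{H^2}+\norm{u_1}_{H^1}\bigr),\qquad t\ge1.
\end{equation}
Such rates are governed by the stationary operator
\[
 P_W(s)=-\Delta-s^2+isW:H^2(X)\longrightarrow L^2(X),\qquad s\in\R.
\]

Anantharaman and L\'eautaud \cite{AL} derived the rate $t^{-1/2}$ from Schr\"odinger observability, which holds on tori from open sets \cite{Jaffard} and on rectangular two-tori from sets of positive measure \cite{BZ}. The indicator function of a strip gives exactly $t^{-2/3}$, by Nonnenmacher's appendix to \cite{AL} and by Stahn \cite{Stahn}. Exponents above $1/2$ are known when $W$ is smooth and vanishes regularly, or has a prescribed profile near the boundary of its support \cite{AL,BH,DK,Sun,DKP}.

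For general $W$ the question is whether $1/2$ is the right exponent. Kleinhenz \cite{CIRM} asked for a bounded damping attaining it. Deng \cite{Deng} showed that none exists on the standard torus, where the decay is always $o(t^{-1/2})$. His proof is by compactness and gives no gain in the exponent. We obtain a gain that is independent of the damping, on almost every torus.

\subsection{Notation and the main theorems}
Let $\Lambda=\{k:k\cdot\Gamma\subset2\pi\Z\}$ be the frequency lattice and $V$ its covolume. In a basis of $\Lambda$, the squared length is a positive definite form $Q$ on $\Z^2$. ``Almost every torus'' refers to Lebesgue measure on these forms. Our conditions on $X$ depend only on its \emph{shape}, the class of $Q$ modulo scalars, and shapes form a surface. We write $\T=\R/2\pi\Z$, and $\norm\cdot$ is the norm of $L^2(X,m)$. Constants $c,C>0$ may depend on $X$ and $W$, but never on $s$.

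\begin{theorem}[Power improvement]\label{thm:main}
There is a null set of flat two-tori outside which the following statements hold for every $W$ satisfying \eqref{eq:W}.
\begin{enumerate}[label=(\roman*)]
\item We have $\norm{P_W(s)^{-1}}\le C|s|^{33/35}$ for $|s|\ge1$, and $W$ gives the rate $t^{-1/2-1/68}$.
\item If $W\ge c>0$ almost everywhere on a nonempty open set, then $\norm{P_W(s)^{-1}}\le C|s|^{2/3}$ for $|s|\ge1$, and $W$ gives the rate $t^{-3/5}$.
\end{enumerate}
Moreover, outside a set of shapes of Hausdorff dimension at most $3/2$, there is $\alpha(X)>1/2$ such that every $W$ satisfying \eqref{eq:W} gives the rate $t^{-\alpha(X)}$.
\end{theorem}

The proof of (ii) gives information on every torus. Given a nonempty open set $\cO$, call a direction \emph{undamped} if some geodesic with that direction misses $\cO$. Directions $\omega$ and $-\omega$ are identified. Only finitely many directions are undamped.

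\begin{theorem}\label{thm:every}
Let $X$ be any flat two-torus. Suppose that \eqref{eq:W} holds and that $W\ge c>0$ almost everywhere on an open set with at most $n$ undamped directions, where $n\ge3$. Then $\norm{P_W(s)^{-1}}\le C|s|^{(n+1)/(n+3)}$ for $|s|\ge1$, and $W$ gives the rate $t^{-1/2-1/(2n+4)}$. For $n=3$ this is $t^{-3/5}$.
\end{theorem}

The next statement improves the rate $t^{-1/2}$ of Burq and Hitrik \cite{BH}. It applies to the Bunimovich stadium.

\begin{corollary}\label{cor:rect}
Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain containing a rectangle $(0,l_1)\times(0,l_2)$ whose horizontal sides lie in $\partial\Omega$. Let $0\le W\in L^\infty(\Omega)$, and suppose that $W\ge c>0$ outside $[\varepsilon,l_1-\varepsilon]\times(0,l_2)$ for some $\varepsilon\in(0,l_1/2)$. With Dirichlet conditions, $E(u,t)^{1/2}\le Ct^{-3/5}(\norm{\Delta u_0}_2+\norm{\nabla u_1}_2)$ for $t\ge1$.
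\end{corollary}

On every torus some damping covered by Theorem~\ref{thm:main}(ii) gives no rate faster than $t^{-2/3}$; see Section~\ref{sec:strip}. The best universal exponent for that class therefore lies in $[3/5,2/3]$ on almost every torus. We do not determine it, and we have not optimized the exponent in (i). The standard torus fails our arithmetic conditions, so Theorem~\ref{thm:main} makes no assertion about it.

\subsection{Outline of the proof}
Section~\ref{sec:quasi} passes to a quasimode $u$. Its free residual $F=(-\Delta-s^2)u$, which we regard as a force, is essentially carried by the set where $|u|$ is very small. A qualitative form of this observation drives \cite{Deng}, and our task is to quantify it. Section~\ref{sec:force} shows that a mode confined along a family of closed geodesics needs a force of total size at least $c$, applied in a strip where the mode does not degenerate. Section~\ref{sec:sub} bounds sublevel sets of sums of plane waves in terms of the number of directions present. Section~\ref{sec:dioph} shows that few directions can resonate at once on a typical torus. Sections~\ref{sec:open} and~\ref{sec:meas} combine these facts to prove that the set where $|u|$ is small cannot carry the force, first for damping on an open set and then for measurable damping. Section~\ref{sec:decay} returns to the wave equation.

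\section{Reduction to quasimodes}\label{sec:quasi}
\subsection{Invertibility}
For real $s\ne0$ the operator $P_W(s)$ is invertible, as in \cite[Section 2]{Deng}. Indeed, an element $v$ of its kernel satisfies $Wv=0$. It is therefore a Laplace eigenfunction vanishing on a set of positive measure, so $v=0$, and the Fredholm alternative applies. Since $P_W(s)^*=P_W(-s)$, we only need to consider $s\to+\infty$.

For $v=P_W(-s)^{-1}h$, the imaginary part of the equation tested against $v$ gives $s\norm{W^{1/2}v}^2\le\norm h\norm v$. Taking adjoints, we get
\begin{equation}\label{eq:half}
 \norm{P_W(s)^{-1}W^{1/2}}^2\le s^{-1}\norm{P_W(s)^{-1}}.
\end{equation}

\subsection{The contradiction sequence}
Fix $0<\kappa\le1/6$ and suppose that $\norm{P_W(s)^{-1}}$ is not $O(s^{1-2\kappa})$. Then, along a sequence $s\to\infty$, there are $u\in H^2(X)$ and numbers $K$ with
\begin{equation}\label{eq:seq}
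 \norm u=1,\qquad \norm{P_W(s)u}\le K^2/s,\qquad 1\le K=o(s^\kappa).
\end{equation}
We suppress the index of the sequence and always take $s$ large. Set
\[
 F=(-\Delta-s^2)u=P_W(s)u-isWu.
\]
Testing $P_W(s)u$ against $u$ and using $W^2\le\norm W_\infty W$, we find
\begin{equation}\label{eq:basic}
 \int_XW|u|^2\dd m\le K^2/s^2,\qquad \norm F\le CK.
\end{equation}

\begin{lemma}\label{lem:weak}
Let $S\subset X$ be measurable and $\tau\ge s^{2\kappa-1}$, both depending on $s$. If
\begin{equation}\label{eq:goal}
 m\bigl(S\cap\{|u|\le\tau\}\bigr)\le Cs^{-2\kappa},
\end{equation}
then $\int_S|F|\dd m\to0$.
\end{lemma}
\begin{proof}
The integral over $S\cap\{|u|\le\tau\}$ is at most $CKs^{-\kappa}$ by Cauchy--Schwarz. The integral over $\{|u|>\tau\}$ is at most
\[
 \frac{K^2}s+\frac s\tau\int_XW|u|^2\dd m\le\frac{K^2}s+K^2s^{-2\kappa}.
\]
Both bounds tend to zero.
\end{proof}

\section{The force on a confined mode}\label{sec:force}
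\subsection{Coordinates along closed geodesics}
Let $q\in\Lambda$ be primitive. We identify $q$ with $-q$ and call it a \emph{direction}. Choose a unit vector $\omega_q\perp q$, and for $z\in\R^2$ put
\[
 \theta=q\cdot z,\qquad y=\omega_q\cdot z.
\]
The map $\theta:X\to\T$ preserves normalized measure, and its fibers are the closed geodesics parallel to $\omega_q$. A \emph{strip} is the preimage of an interval. Consecutive strands of a fiber are $2\pi/|q|$ apart, and geodesics that are not closed are dense. This explains why an open set has finitely many undamped directions, each of the form $\omega_q$.

The lattice $\Lambda$ lies on the lines $k\cdot\omega_q=\nu$ with $\nu\in(V/|q|)\Z$. The part of $u$ with frequencies on such a line has the form $u_\nu(\theta)e^{i\nu y}$. Here $u_\nu(\theta)$ is the mean of $ue^{-i\nu y}$ over the fiber, and $u_\nu(\theta+2\pi)=\zeta u_\nu(\theta)$ for a constant $|\zeta|=1$. We have
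\begin{equation}\label{eq:line}
 -|q|^2u_\nu''-(s^2-\nu^2)u_\nu=F_\nu.
\end{equation}
Let $\nu_q$ be a point of $(V/|q|)\Z$ nearest to $s$. The \emph{detuning} of $q$ is
\[
 \delta_q(s)=s^2-\nu_q^2.
\]

\subsection{A lemma on the one-dimensional equation}
\begin{lemma}\label{lem:ode}
For every $\sigma>0$ there are $c,C>0$ with the following property. Let $\cE\in\R$, and let $0\ne a\in H^2_{\rm loc}(\R)$ satisfy $a(\theta+2\pi)=\zeta a(\theta)$ with $|\zeta|=1$. Put $G=-a''-\cE a$ and $M=\norm a_\infty$. If $|a|\le cM$ on a subset of a period of measure at least $\sigma$, then there is an interval $J$ of length at most $2\pi$ with
\[
 \int_J|G|\dd\theta\ge cM,\qquad \bigl|\{\theta\in J:|a(\theta)|\le tM\}\bigr|\le Ct\quad\text{for all }t>0.
\]
\end{lemma}
\begin{proof}
Put $\beta=\max(1,|\cE|^{1/2})$ and $[a]=(|a'|^2+\beta^2|a|^2)^{1/2}$. Let $R=[a](\theta_0)$ be the maximum of $[a]$, so that $R\ge\beta M$. Set $\ell=2\pi$ if $\cE\ge-1$, and $\ell=2/\beta$ otherwise. Over distances at most $\ell$, in either direction, the propagator of the homogeneous equation has norm at most an absolute constant $C_0\ge1$ for $[\,\cdot\,]$.

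Let $a_0$ be the homogeneous solution with the same Cauchy data as $a$ at $\theta_0$. If $\cE<-1$, then $[a_0]^2$ is a nonnegative combination of $e^{\pm2\beta(\theta-\theta_0)}$. After a reflection we may then assume that
\begin{equation}\label{eq:grow}
 [a_0](\theta_0+\ell)\ge2R.
\end{equation}
Let $\eta=1/(4C_0^2)$. Let $J=[\theta_0,\theta_1]$ be the largest interval with $\theta_1\le\theta_0+\ell$ and $\int_J|G|\le\eta R$. Duhamel's formula gives $[a-a_0]\le R/(4C_0)$ on $J$.

One of $\operatorname{Re}a$ and $\operatorname{Im}a$, say $b$, has $[b](\theta_0)\ge R/\sqrt2$. Hence $[b]\ge2c_0R$ on $J$, where $c_0=1/(5C_0)$. On each component of $\{\theta\in J:|b|<c_0R/\beta\}$, the function $b$ is monotone and $c_0R\le|b'|\le R$. All but at most two of these components have length at least $2c_0/\beta$, so there are at most $2+\pi\beta/c_0$ of them. For $t<c_0$, each meets $\{|b|\le tR/\beta\}$ in length at most $2t/(c_0\beta)$. Since $M\le R/\beta$, the sublevel bound follows with an absolute constant $C$. For $t\ge c_0$ it is trivial.

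It remains to show that $\theta_1<\theta_0+\ell$, because then $\int_J|G|=\eta R\ge\eta M$. Suppose that $\theta_1=\theta_0+\ell$. If $\cE<-1$, then \eqref{eq:grow} gives $[a](\theta_1)>R$, which is impossible. If $\cE\ge-1$, then $J$ is a period, and the sublevel bound gives $\sigma\le Cc$. This is impossible for small $c$.
\end{proof}

\begin{proposition}\label{prop:strip}
Suppose that along the sequence \eqref{eq:seq} there are a direction $q$, a line component $a=u_\nu$ and a set $I\subset\T$, all possibly depending on $s$, with
\[
 \norm a_{L^2(\T)}\ge c,\qquad |I|\ge c,\qquad \norm a_{L^2(I)}\to0.
\]
Then there are strips $S$ in the direction $q$ such that $\int_S|F|\dd m\ge c'>0$ and, for $0<\alpha<1$ and $B>0$,
\begin{equation}\label{eq:moments}
\begin{gathered}
 \int_S|a|^{-\alpha}\dd m\le C_\alpha,\qquad
 \int_{S\cap\{|a|\le B\}}|a|^{-\alpha}\dd m\le C_\alpha B^{1-\alpha},\\
 \int_S\min\bigl(1,B^2/|a|^2\bigr)\dd m\le CB.
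\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
We have $\norm a_\infty\ge c$. By Chebyshev's inequality, Lemma~\ref{lem:ode} applies to \eqref{eq:line}, with $G=F_\nu/|q|^2$. Let $S$ be the strip over $J$. The number $|F_\nu(\theta)|$ is at most the mean of $|F|$ on the fiber, and $|q|$ is bounded below. This gives the lower bound for $\int_S|F|$. We also have $m(S\cap\{|a|\le t\})\le Ct$, and \eqref{eq:moments} follows by integration in $t$.
\end{proof}

In view of Lemma~\ref{lem:weak}, a contradiction will follow once \eqref{eq:goal} is proved for these strips.

\section{Sublevel sets of sums of plane waves}\label{sec:sub}
\subsection{The local estimate}
Fix pairwise nonparallel unit vectors $\omega_1,\dots,\omega_N$. For $\bc=(c_j^\pm)\in\C^{2N}$ and $w\in\R^2$, put
\[
 v_\bc(w)=\sum_{j,\pm}c_j^\pm e^{\pm i\omega_j\cdot w}.
\]
A one-dimensional argument would give the exponent $1/n$ below, which is too small for Theorem~\ref{thm:main}(ii). We do better by using the similarity principle of Carleman, Bers and Vekua \cite{Vekua}.

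\begin{lemma}\label{lem:sub}
For every $n\ge2$ there are $\eta,C>0$ with the following property. If $\bc\ne0$ and $|c_j^\pm|\le\eta|\bc|$ for all but at most $n$ indices $j$, then
\[
 \bigl|\{w\in[0,1]^2:|v_\bc(w)|\le t|\bc|\}\bigr|\le Ct^{2/(n+1)}\qquad\text{for all }t>0.
\]
\end{lemma}
\begin{proof}
The unit vectors supported on at most $n$ indices form a compact set. It therefore suffices to fix such a vector $\bc_0$ and a point $w_0$, and to prove the estimate on a disc around $w_0$, uniformly for $\bc$ near $\bc_0$ and $t\le1$. Let $v$ be the real or the imaginary part of $v_\bc$, chosen so that $v\not\equiv0$ when $\bc=\bc_0$. This function has the same form as $v_\bc$ and solves $\Delta v+v=0$.

For $\bc=\bc_0$, let $l$ be the order of vanishing of $v$ at $w_0$. We claim that $l\le n$. Identify $\R^2$ with $\C$. The values of $(\partial_1\pm i\partial_2)^rv$ at $w_0$, for $0\le r\le n$, are nonzero multiples of the sums $\sum_\zeta\gamma_\zeta\zeta^{\pm r}$. Here $\zeta$ runs over at most $2n$ distinct points $\pm\omega_j$ of the unit circle, and the $\gamma_\zeta$ are not all zero. By the Vandermonde determinant these sums cannot all vanish, which proves the claim. If $l=0$ there is nothing to prove, so assume that $l\ge1$.

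Translate $w_0$ to $0$, and put $h=v/\cos w_1$ and $\phi=\partial_1h-i\partial_2h$. Then $\Delta h=2\tan(w_1)\partial_1h$, so $|\bar\partial\phi|\le C|\phi|$ near $0$. For $\bc=\bc_0$, the leading Taylor polynomial of $h$ is harmonic, say $\operatorname{Re}(\gamma w^l)$ with $\gamma\ne0$. Thus $\phi=l\gamma w^{l-1}+O(|w|^l)$. We can therefore choose a small closed disc $B$ around $0$ and independent unit vectors $e,e'$ such that, for all $\bc$ near $\bc_0$:
\begin{itemize}
\item $|\phi|\ge c$ on $\partial B$, and the winding number of $\phi$ on $\partial B$ is $l-1$;
\item $\partial_e^lh$ and $\partial_{e'}^lh$ have no zero in $B$.
\end{itemize}

Let $\psi$ be the Cauchy transform of $\mathbf 1_B\bar\partial\phi/\phi$, the quotient being zero where $\phi=0$. Then $\psi$ is continuous and uniformly bounded, and $\phi e^{-\psi}$ is holomorphic inside $B$. It has exactly $l-1$ zeros $w^{(r)}$ there. Dividing them out and using the minimum principle, we get $|\phi|\ge c\prod_r|w-w^{(r)}|$ on $B$. Hence
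\[
 \bigl|\{w\in B:|\nabla h|\le\sigma\}\bigr|\le C\sigma^{2/(n-1)},\qquad0<\sigma\le1.
\]
On a chord of $B$ parallel to $e$ or $e'$, the function $h$ takes each value at most $l$ times. Integrating along these chords gives $\int_{B\cap\{|h|\le2t\}}|\nabla h|\le Ct$. Consequently
\[
 \bigl|B\cap\{|v|\le t\}\bigr|\le\bigl|B\cap\{|h|\le2t\}\bigr|\le C\sigma^{2/(n-1)}+Ct/\sigma.
\]
Take $\sigma=t^{(n-1)/(n+1)}$.
\end{proof}

\subsection{Passage to the torus}
\begin{lemma}\label{lem:avg}
Let $S$ be a strip in the direction $q$. Let $\bc:X\to\C^{2N}$ be measurable and let $H:\R^2\to\R^2$ be linear. Suppose that, for all $w\in[0,1]^2$,
\[
 |q\cdot Hw|\le\varrho,\qquad \norm{u(\cdot+Hw)-v_{\bc(\cdot)}(w)}\le A.
\]
Then
\[
 m\bigl(S\cap\{|u|\le\tau\}\bigr)\le\varrho+\frac{A^2}{\tau^2}+\int_S\bigl|\{w\in[0,1]^2:|v_{\bc(z)}(w)|\le2\tau\}\bigr|\dd m(z).
\]
\end{lemma}
\begin{proof}
Fix $w$. Translation by $Hw$ preserves $m$, and $m((S-Hw)\setminus S)\le\varrho$. So the left side is at most $\varrho+m\{z\in S:|u(z+Hw)|\le\tau\}$. Outside a set of measure $A^2/\tau^2$ we have $|u(z+Hw)-v_{\bc(z)}(w)|\le\tau$. Now integrate in $w$.
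\end{proof}

\section{Simultaneous resonances}\label{sec:dioph}
\subsection{Fixed directions}
\begin{proposition}\label{prop:fixed}
Almost every torus has the following property. For any $n\ge2$ distinct directions $q_1,\dots,q_n$ and any $\varepsilon>0$,
\begin{equation}\label{eq:fixed}
 \max_j|\delta_{q_j}(s)|\ge s^{1-1/(n-1)-\varepsilon}\qquad\text{for all large }s.
\end{equation}
\end{proposition}
\begin{proof}
We use the theorem of Kleinbock and Margulis \cite[Theorem A]{KM} in the following form. Let $f_2,\dots,f_n$ be real analytic on a connected open subset of a Euclidean space, and let $1,f_2,\dots,f_n$ be linearly independent over $\R$. Then, at almost every point and for every $\varepsilon>0$,
\begin{equation}\label{eq:KM}
 \max_j\operatorname{dist}(lf_j,\Z)\ge l^{-1/(n-1)-\varepsilon}\qquad\text{for all large integers }l.
\end{equation}
Let $p_j\in\Z^2$ represent $q_j$. The functions $Q\mapsto Q(p_j)^{1/2}$ are linearly independent. Indeed, along $Q_t(p)=\det(p,p_i)^2+t|p|^2$, only the $i$th one fails to be analytic at $t=0$. So \eqref{eq:KM} applies to $f_j=|q_j|/|q_1|$, and there are only countably many tuples to consider.

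Let $\delta$ be the left side of \eqref{eq:fixed}. There are integers $l_j$ with $s|q_j|/V=l_j+O(\delta/s)$. Hence $l_1\asymp s$ and $l_1f_j=l_j+O(\delta/s)$. Now \eqref{eq:KM}, with $\varepsilon/2$ in place of $\varepsilon$, gives \eqref{eq:fixed}.
\end{proof}

\subsection{Directions that vary with the frequency}
Let $0<d\le1/7$. Call $X$ \emph{$d$-nonresonant} if, for every $C_1$ and all large $s$, at most two directions satisfy
\begin{equation}\label{eq:nonres}
 |q|\le C_1s^{d/2},\qquad |q|^2|\delta_q(s)|\le C_1s^{2d}.
\end{equation}
The standard torus is not of this kind. For integer $s$, every direction of integer length has detuning zero.

\begin{proposition}\label{prop:vary}
Almost every torus is $1/7$-nonresonant. The shapes that are not $d$-nonresonant for any $d\in(0,1/7]$ form a set of Hausdorff dimension at most $3/2$.
\end{proposition}
\begin{proof}
Normalize $V=1$. Fix $C_1$ and a compact set $\mathcal K$ of forms of determinant one. Let $\sigma$ be a large power of two and put $D=\sigma^d$. For a triple $\mathbf p=(p_1,p_2,p_3)$ of pairwise nonparallel primitive vectors of $\Z^2$, let $\mathcal B_\sigma(\mathbf p)$ be the set of $Q\in\mathcal K$ for which all three satisfy \eqref{eq:nonres} at some $s\in[\sigma,2\sigma]$. This set is empty unless $|p_j|\le CD^{1/2}$.

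If $Q\in\mathcal B_\sigma(\mathbf p)$, there are integers $l_j\asymp\sigma|p_j|$ such that $\widetilde Q=s^2Q$ satisfies
\begin{equation}\label{eq:near}
 |\widetilde Q(p_j)-l_j^2|\le CD^2,\qquad j=1,2,3.
\end{equation}
With a larger $C$, the same holds for $\widetilde Q=tQ$ whenever $|t-s^2|\le D$. In polar coordinates, these forms fill a volume at least $c\sigma^4D\,|\mathcal B_\sigma(\mathbf p)|$ inside a ball of radius $C\sigma^2$.

The linear map $\widetilde Q\mapsto(\widetilde Q(p_j))_j$ has an integer matrix with entries $O(D)$. It is invertible, since a nonzero binary quadratic form vanishes on at most two lines. Its inverse therefore has norm $O(D^2)$. The disjoint parallelepipeds
\[
 (l_j-\tfrac12)^2\le\widetilde Q(p_j)<(l_j+\tfrac12)^2,\qquad j=1,2,3,
\]
with $l_j\asymp\sigma|p_j|$, have diameter $O(\sigma D^{5/2})=o(\sigma^2)$. In each of them, \eqref{eq:near} holds on a fraction at most $C\prod_jD^2/(\sigma|p_j|)$ of the volume. Comparing the two volume bounds gives
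\[
 |\mathcal B_\sigma(\mathbf p)|\le\frac{CD^5}{\sigma|p_1||p_2||p_3|},\qquad
 \sum_{\mathbf p}|\mathcal B_\sigma(\mathbf p)|\le\frac{CD^{13/2}}\sigma.
\]
For $d=1/7$ the last bound is $C\sigma^{-1/14}$. The Borel--Cantelli lemma proves the first assertion.

There are $O(\sigma^3D^{9/2})$ choices of $\mathbf p$ and $(l_j)$. For each of them, \eqref{eq:near} confines $Q$ to a set of diameter $O(D^4/\sigma^2)$. So the shapes that are not $d$-nonresonant have dimension at most $(3+9d/2)/(2-4d)$. Let $d\to0$.
\end{proof}

\section{Damping bounded below on an open set}\label{sec:open}
In this section $W\ge c$ on an open set $\cO$ with undamped directions $q_1,\dots,q_N$. We write $\omega_j,\theta_j,y_j,\nu_j$ for the objects attached to $q_j$, and we consider the sequence \eqref{eq:seq}. Let $a_j^\pm=u_{\pm\nu_j}$ be the line components of $u$ in the direction $q_j$.

\subsection{Structure of the quasimode}
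\begin{proposition}\label{prop:structure}
There are fixed intervals $I_j\subset\T$ and functions $u_j^\pm=a_j^\pm(\theta_j)e^{\pm i\nu_jy_j}+b_j^\pm$ on $X$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\bigl\|u-\sum_{j,\pm}u_j^\pm\bigr\|\le CK/s$ and $\norm{(\nabla\mp is\omega_j)u_j^\pm}\le CK$.
\item $\norm{a_j^\pm}_{L^2(I_j)}\le CK/s$ and $\norm{a_j^\pm}_\infty\le CK(1+|\delta_{q_j}(s)|)^{-1/2}$.
\item On every closed geodesic parallel to one of $\omega_1,\dots,\omega_N$, the $L^2$ norm of $b_j^\pm$ is at most $CKs^{-1/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the elliptic and propagation estimates of \cite[Appendix E]{DZ} in the following form. Let $\psi\in C^\infty(X)$ and $\chi\in C_c^\infty(\R^2)$. Suppose that every geodesic starting in $\operatorname{supp}\psi$, with unit velocity in $\operatorname{supp}\chi$, meets $\cO$. Then
\begin{equation}\label{eq:prop}
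 \norm{\psi\,\chi(-i\nabla/s)u}\le C\bigl(\norm u_{L^2(\cO)}+s^{-1}\norm F+s^{-1}\norm u\bigr).
\end{equation}
By \eqref{eq:basic}, the right side is at most $CK/s$.

Choose cutoffs $0\le\chi_j^\pm\le1$, equal to one near $\pm\omega_j$ and supported in disjoint discs of a small fixed radius $\varepsilon_0$ around these points. Put $u_j^\pm=\chi_j^\pm(-i\nabla/s)u$. The first bound in (i) follows from \eqref{eq:prop}, together with the bound $||k|^2-s^2|\ge cs^2$ for $k/s$ away from the unit circle. Choose $I_j$ so that all fibers over a neighborhood of its closure meet $\cO$. Then \eqref{eq:prop} also gives
\[
 \norm{u_j^\pm}_{L^2(\{\theta_j\in I_j\})}\le CK/s.
\]

Fix $j$ and consider the sign $+$; the other sign is symmetric. Write $u_j^+=\sum_\nu v_\nu(\theta)e^{i\nu y}$, where $|\nu-s|\le\varepsilon_0s$. Each $v_\nu$ solves \eqref{eq:line} with right side $G_\nu$, where $G=\chi_j^+(-i\nabla/s)F$. Put
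\[
 \gamma_\nu=\norm{G_\nu}_{L^2(\T)}+s\norm{v_\nu}_{L^2(I_j)},\qquad\beta_\nu=1+|s^2-\nu^2|^{1/2}.
\]
Then $\sum\gamma_\nu^2\le CK^2$. We claim that
\begin{equation}\label{eq:vnu}
 \norm{v_\nu'}_\infty+\beta_\nu\norm{v_\nu}_\infty\le
 \begin{cases}C\gamma_\nu,&s^2-\nu^2\ge-1,\\ C\beta_\nu^{-1/2}\gamma_\nu,&s^2-\nu^2<-1.\end{cases}
\end{equation}
In the first case, split $v_\nu$ on a period into a Duhamel term and a homogeneous solution $v$. The Duhamel term obeys the bound, and $|v'|+\beta_\nu|v|\le C\beta_\nu\norm v_{L^2(I_j)}$ with $\beta_\nu\le Cs$. In the second case $v_\nu$ is bounded on $\R$, so it is the convolution of $G_\nu$ with the decaying fundamental solution. This proves \eqref{eq:vnu}. Since $|\nu-s|\le\beta_\nu$, the second bound in (i) follows by Parseval's identity.

The difference $a_j^+-v_{\nu_j}$ involves only frequencies $k$ on one line with $|k\cdot q_j|\ge cs$. For these, $||k|^2-s^2|\ge c|k\cdot q_j|^2$. By Cauchy--Schwarz the difference is uniformly $O(Ks^{-3/2})$. Since $|\delta_{q_j}|\le Cs$, this and \eqref{eq:vnu} give (ii).

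For (iii) it remains to estimate the sum over $\nu\ne\nu_j$, where $\beta_\nu^2\ge cs|\nu-s|\ge cs$. On geodesics parallel to $\omega_j$, use \eqref{eq:vnu} and Parseval's identity. Now take a closed geodesic parallel to $\omega_i$, with $i\ne j$. The terms with $\nu>\nu_j$ are uniformly bounded by
\[
 C\sum_{\nu>\nu_j}\beta_\nu^{-3/2}\gamma_\nu\le CKs^{-3/4}.
\]
Parametrize the geodesic by $\theta=\theta_0+\alpha t$ and $y=y_0+\alpha't$, with $t$ in a fixed interval. Here $\alpha\ne0$ and $\alpha'$ are fixed. For $\nu<\nu_j$, put $\xi_\nu=(s^2-\nu^2)^{1/2}/|q_j|$. Variation of constants gives
\[
 v_\nu(\theta)=\sum_\pm e^{\pm i\xi_\nu\theta}\Bigl(g_\nu^\pm+\int_{\theta_0}^\theta f_\nu^\pm(\theta')\dd\theta'\Bigr),
\]
with $|g_\nu^\pm|\le Cs^{-1/2}\gamma_\nu$ and $|f_\nu^\pm|\le Cs^{-1/2}|G_\nu|$. If $\varepsilon_0$ is small, the derivative of $\pm\alpha\xi_\nu+\alpha'\nu$ with respect to $\nu$ has modulus at least one. For each sign, these frequencies are therefore uniformly separated. The upper bound in Ingham's inequality \cite{Ingham} and Minkowski's inequality bound the $L^2$ norm in $t$ by
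\[
 C\sum_\pm\Bigl(\norm{g^\pm}_{\ell^2}+\int\norm{f^\pm(\theta')}_{\ell^2}\dd\theta'\Bigr)\le CKs^{-1/2},
\]
where $\theta'$ ranges over a bounded interval.
\end{proof}

\subsection{The set where the quasimode is small}
By (i) and (iii), one of the functions $a_j^\pm$ has $L^2$ norm at least $c$. In particular $N\ge1$. Call this function $a$. By (ii), Proposition~\ref{prop:strip} provides a strip $S$ for $a$. Set
\[
 \tau=s^{2\kappa-1},\qquad \bc(z)=\bigl(u_j^\pm(z)\bigr)_{j,\pm}.
\]
By (i), Lemma~\ref{lem:avg} applies with $Hw=w/s$, $\varrho=C/s$ and $A=CK/s$. Both $\varrho$ and $A^2/\tau^2$ are $O(s^{-2\kappa})$.

Fix $0<\eta_0\le1/2$ such that $4\eta_0$ can serve as $\eta$ in Lemma~\ref{lem:sub} for all $2\le n\le N$. Let $S_0$ be the part of $S$ where $|b_j^\pm|\le\eta_0|a|$ for all $j$ and both signs. Apply (iii) and Chebyshev's inequality on each fiber of $S$, and then \eqref{eq:moments}. As $\kappa\le1/6$, this gives
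\[
 m(S\setminus S_0)\le C\int_S\min\Bigl(1,\frac{K^2}{s|a|^2}\Bigr)\dd m\le CKs^{-1/2}\le Cs^{-2\kappa}.
\]
On $S_0$ we have $|\bc|\ge|a|/2$. Thus \eqref{eq:goal}, and with it a contradiction, will follow from
\begin{equation}\label{eq:last}
 \int_{S_0}\mu(z)\dd m(z)\le Cs^{-2\kappa},\qquad
 \mu(z)=\bigl|\{w\in[0,1]^2:|v_{\bc(z)}(w)|\le2\tau\}\bigr|.
\end{equation}

\subsection{The resolvent bound in Theorem~\ref{thm:every}}
Let $N\le n$, with $n\ge3$, and take $\kappa=1/(n+3)$. The hypothesis of Lemma~\ref{lem:sub} is vacuous, so $\mu\le C(\tau/|a|)^{2/(n+1)}$ on $S_0$. By \eqref{eq:moments}, the integral in \eqref{eq:last} is at most $C\tau^{2/(n+1)}=Cs^{-2\kappa}$. This contradiction proves that $\norm{P_W(s)^{-1}}=O(s^{(n+1)/(n+3)})$.

\subsection{The resolvent bound in Theorem~\ref{thm:main}(ii)}
Let $X$ satisfy Proposition~\ref{prop:fixed}. Take $\kappa=1/6$, so that $\tau=s^{-2/3}$. By the preceding subsection we may assume that $N\ge4$. Put $\varepsilon=1/(6N+6)$ and
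\[
 B_3=\infty,\qquad B_n=s^{-\frac13+\frac1{2(n-1)}+\varepsilon}\quad(4\le n\le N),\qquad B_{N+1}=0.
\]
For $4\le n\le N$, Proposition~\ref{prop:fixed} shows that at most $n-1$ of the directions have $|\delta_{q_j}(s)|<s^{1-1/(n-1)-2\varepsilon}$. For all the others, Proposition~\ref{prop:structure}(ii) gives $\norm{a_j^\pm}_\infty=o(B_n)$.

Let $3\le n\le N$, and consider a point of $S_0$ where $B_{n+1}\le|a|<B_n$. For all but at most $n$ indices $j$, we have
\[
 |c_j^\pm|\le2\eta_0|a|\le4\eta_0|\bc|.
\]
Lemma~\ref{lem:sub} gives $\mu\le C(\tau/|a|)^\alpha$ at this point, with $\alpha=2/(n+1)$. By \eqref{eq:moments}, the points with $n=3$ contribute at most $C\tau^{1/2}=Cs^{-1/3}$ to \eqref{eq:last}. The points with a given $n\ge4$ contribute at most
\[
 C\tau^\alpha B_n^{1-\alpha}=Cs^{-\frac13-\frac1{6(n+1)}+(1-\alpha)\varepsilon}\le Cs^{-1/3}.
\]
This proves \eqref{eq:last}. Hence $\norm{P_W(s)^{-1}}=O(s^{2/3})$.

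\section{Measurable damping}\label{sec:meas}
The estimate \eqref{eq:prop} is no longer available, and infinitely many directions may carry confined modes. We prove the following statement.

\begin{theorem}\label{thm:meas}
Let $X$ be $d$-nonresonant, where $0<d\le1/7$. Then $\norm{P_W(s)^{-1}}=O(s^{1-2d/5})$ for every $W$ satisfying \eqref{eq:W}.
\end{theorem}

Consider the sequence \eqref{eq:seq} with $\kappa=d/5$. Fix a set $Y$ of positive measure on which $W\ge c$. Put
\[
 D=s^d,\qquad A=K/D,\qquad \Sigma=\{k\in\Lambda:\bigl||k|^2-s^2\bigr|\le D\}.
\]
For a set $\Xi$ of frequencies, $u_\Xi$ denotes the corresponding part of $u$. By \eqref{eq:basic},
\begin{equation}\label{eq:shell}
 \norm{u-u_\Sigma}\le CA,\qquad \norm{u_\Sigma}_{L^2(Y)}\le CA.
\end{equation}

\subsection{Lattice points in the shell}
Clusters of lattice points near a circle are a classical tool in control theory on tori; see \cite{Jaffard}. Nonresonance leaves room for clusters in only two directions. Put $R=10D^{1/2}$.

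\begin{lemma}\label{lem:geom}
There are at most two directions $q_j$, with $|q_j|\le R$, for which the following holds. Let $\Sigma_j$ be the part of $\Sigma$ on the lines $k\cdot\omega_j=\pm\nu_j$, and let $\Sigma'=\Sigma\setminus\bigcup_j\Sigma_j$.
\begin{enumerate}[label=(\roman*)]
\item Distinct points of $\Sigma'$ are more than $R$ apart.
\item Each $p\ne0$ is a difference of two points of $\Sigma'$ in at most two ways. Each straight line contains at most two points of $\Sigma'$.
\item The set $\Sigma_j$ lies within $CD$ of $\{\pm s\omega_j\}$, and $|\nu_j-s|\le CD^2/s$. The points $\pm s\omega_j$ are at distance at least $s^{2/5}$ from each other and from $\Sigma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k,k'\in\Sigma$ with $0<|k-k'|\le R$. Then $k-k'$ is a multiple of a primitive $q$ with $|q|\le R$. Write $k=(\xi,\nu)$ and $k'=(\xi',\nu)$ in the basis $(q/|q|,\omega_q)$. From $|\xi^2-\xi'^2|\le2D$ we get $|\xi+\xi'|\le2D/|q|$. Hence $|\xi|\le CD/|q|$ and $|s^2-\nu^2|\le CD^2/|q|^2$. In particular $||\nu|-s|\le CD^2/s$, which is much smaller than $V/|q|$. So $|\nu|=\nu_q$, and $q$ satisfies \eqref{eq:nonres} with a fixed $C_1$. At most two directions arise in this way. We take them as the $q_j$, which proves (i).

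For (ii) we may assume that $|p|>R$. Let $k,k+p\in\Sigma$, and let $k_\parallel,k_\perp$ be the components of $k$ along and across $p$. Then
\[
 \bigl|k_\parallel+|p|/2\bigr|\le D/|p|,\qquad \bigl|k_\perp^2-s^2+|p|^2/4\bigr|\le3D.
\]
These conditions confine $k$ to two sets of diameter less than $R$. Likewise, the part of a straight line in the annulus $||k|^2-s^2|\le D$ is covered by two segments of length $(2D)^{1/2}$. Now apply (i).

A point $(\xi,\pm\nu_j)\in\Sigma_j$ has $\xi^2\le|\delta_{q_j}|+D\le CD^2$. If $k=(\xi,\nu)\in\Sigma$ lies within $s^{2/5}$ of $\pm s\omega_j$, then $||\nu|-s|\le2s^{-1/5}<V/(2|q_j|)$, so $k\in\Sigma_j$. Finally, $|\det(\omega_1,\omega_2)|\ge V/(|q_1||q_2|)\ge c/D$. This proves (iii).
\end{proof}

\subsection{Observation on a measurable set}
The next step adapts Zygmund's arguments for lacunary series and for lattice points on circles \cite{Zygmund,Zygmund2}. The new difficulty is that $u_{\Sigma_j}$ may be large and yet almost vanish on $Y$.

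\begin{proposition}\label{prop:obs}
We have $\norm{u_{\Sigma'}}\le CA$. There are sets $I_j\subset\T$, with $|I_j|\ge c$, such that the $L^2$ norm of $u_{\Sigma_j}$ on $\{\theta_j\in I_j\}$ is at most $CA$.
\end{proposition}
\begin{proof}
We write the proof for two directions. If there are fewer, omit the corresponding terms.

\emph{Step 1: the isolated frequencies.} Put $u'=u_{\Sigma'}$. By Lemma~\ref{lem:geom}, the Fourier coefficients of $|u'|^2$ vanish for $0<|p|\le R$. The sum of their squared moduli over $p\ne0$ is at most $2\norm{u'}^4$. Since $R\to\infty$ and $Y$ is fixed,
\[
 \int_Y|u'|^2\dd m=(m(Y)+o(1))\norm{u'}^2,\qquad \norm{u'}_4^4\le3\norm{u'}^4.
\]
We can therefore fix $0<\rho\le m(Y)/4$ such that
\begin{equation}\label{eq:diag1}
 \int_{Y'}|u'|^2\dd m\ge\tfrac12m(Y)\norm{u'}^2\qquad\text{whenever }Y'\subset Y,\ m(Y\setminus Y')\le2\rho.
\end{equation}

\emph{Step 2: removing sparse strips.} Divide $\T$ into $\lceil D^{3/2}\rceil$ equal intervals, and call their preimages under $\theta_1$ and $\theta_2$ \emph{cells}. Start with $Y$. As long as the current set has density less than $\rho$ in some cell not yet discarded, discard that cell and delete its points from the set. This process terminates, and it deletes measure at most $2\rho$. The final set has the form
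\[
 Y'=Y\cap\{\theta_1\in I_1\}\cap\{\theta_2\in I_2\},
\]
where $I_j$ is the union of the surviving intervals. It has density at least $\rho$ in every surviving cell. Also $|I_j|\ge c$, because $m(Y')\ge m(Y)/2$.

\emph{Step 3: the clusters.} Write $u_{\Sigma_j}=\sum_\pm\alpha_j^\pm(\theta_j)e^{\pm i\nu_jy_j}$. Each $\alpha_j^\pm$ is a sum of $O(D)$ exponentials with frequencies $O(D)$, so its third derivative is $O(D^{7/2})$. On each surviving interval, replace $\alpha_j^\pm$ by a Taylor polynomial of degree two, with error $O(1/D)$. On the other intervals replace it by zero. Let $\phi_j$ be the resulting function on $X$. By \eqref{eq:shell},
\begin{equation}\label{eq:small}
 \norm{\phi_1+\phi_2+u'}_{L^2(Y')}\le CA.
\end{equation}
On a cell, the pair $(\theta_j,\nu_jy_j\bmod2\pi)$ is uniformly distributed on an interval times a circle. After rescaling the interval, $\phi_j$ belongs to the fixed space spanned by $t^re^{\pm i\vartheta}$, $0\le r\le2$. Nonzero elements of this space vanish only on null sets. By compactness of its unit sphere, there is $c>0$ such that $|\phi_j|$ is at least $c$ times its quadratic mean on the cell, outside a fraction $\rho/2$ of the cell. Summing over the surviving cells gives
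\begin{equation}\label{eq:diag2}
 \int_{Y'}|\phi_j|^2\dd m\ge c\norm{\phi_j}^2.
\end{equation}

\emph{Step 4: the cross terms.} Put $T=s^{1/3}$. We use the elementary bound
\[
 \sum_{|p|\ge T}|\widehat f(p)|^2\le C\sup_{|h|\le1/T}\norm{f(\cdot+h)-f}^2
\]
and its one-dimensional analogue. The cells have Euclidean width at least $cD^{-2}$, and $D^2/T\to0$. Since $Y$ is fixed, it follows that
\[
 \epsilon_s^2:=\sum_{|p|\ge T}|\widehat{\mathbf 1_{Y'}}(p)|^2\longrightarrow0.
\]
The spectrum of $\phi_j$ lies on the lines $k\cdot\omega_j=\pm\nu_j$. A piecewise quadratic function $g$ on our intervals satisfies $\norm{g(\cdot+h)-g}_2^2\le C|h|D^{3/2}\norm g_2^2$ for $|h|\le D^{-3/2}$. Hence the part $\phi_j^\flat$ of $\phi_j$ with frequencies within $T$ of $\pm\nu_j\omega_j$ satisfies $\|\phi_j-\phi_j^\flat\|\le o(1)\norm{\phi_j}$.

Let $f,g$ be two distinct members of $\{\phi_1^\flat,\phi_2^\flat,u'\}$. By Lemma~\ref{lem:geom}(iii), their spectra are at least $T$ apart. Each $p$ is a difference of points of the two spectra in at most four ways. This uses Lemma~\ref{lem:geom}(ii) and the fact that two nonparallel lines meet once. Thus $\norm{f\bar g}\le2\norm f\norm g$, and
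\[
 \Bigl|\int_{Y'}f\bar g\dd m\Bigr|\le2\epsilon_s\norm f\norm g.
\]
Expanding the square of \eqref{eq:small} and using \eqref{eq:diag1} and \eqref{eq:diag2}, we obtain
\[
 \norm{\phi_1}^2+\norm{\phi_2}^2+\norm{u'}^2\le CA^2.
\]
Since $u_{\Sigma_j}=\phi_j+O(1/D)$ on $\{\theta_j\in I_j\}$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meas}}
Let $a_j^\pm=u_{\pm\nu_j}$ be the line components of $u$ in the direction $q_j$. Put $c_j^\pm=a_j^\pm(\theta_j)e^{\pm i\nu_jy_j}$. By \eqref{eq:shell}, $a_j^\pm$ differs from $\alpha_j^\pm$ by $O(A)$ in $L^2$. Proposition~\ref{prop:obs} therefore gives
\[
 \Bigl\|u-\sum_{j,\pm}c_j^\pm\Bigr\|\le CA,\qquad \norm{a_j^\pm}_{L^2(I_j)}\le CA.
\]
Here $A\le s^{-4\kappa}\to0$. So at least one direction is present, and one of the $a_j^\pm$ has $L^2$ norm at least $c$. Call it $a$, and let $S$ be the strip given by Proposition~\ref{prop:strip}. If only $q_1$ is present, choose a unit vector $\omega_2\perp\omega_1$ and put $c_2^\pm=0$.

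Define $H$ by $\omega_j\cdot Hw=w_j/s$ for $j=1,2$. Then $|Hw|\le CD/s$ on $[0,1]^2$. Up to an error $O(A)$, the spectrum of $c_j^\pm$ lies within $CD$ of $\pm s\omega_j$. Since $D^2/s\le A$, it follows that
\[
 \Bigl\|u(\cdot+Hw)-\sum_{j,\pm}c_j^\pm(\cdot)e^{\pm iw_j}\Bigr\|\le CA.
\]
Apply Lemmas~\ref{lem:avg} and~\ref{lem:sub} to the plane waves $e^{\pm iw_1},e^{\pm iw_2}$, with $N=n=2$. As $|\bc|\ge|a|$, the bounds \eqref{eq:moments} give
\[
 m\bigl(S\cap\{|u|\le\tau\}\bigr)\le C\Bigl(\frac{D^{3/2}}s+\frac{A^2}{\tau^2}+\tau^{2/3}\Bigr).
\]
Take $\tau=s^{-3\kappa}\ge s^{2\kappa-1}$. The right side is then $O(s^{-2\kappa})$. Lemma~\ref{lem:weak} gives $\int_S|F|\dd m\to0$, contradicting Proposition~\ref{prop:strip}.\qed

\section{Resolvent bounds and energy decay}\label{sec:decay}
\subsection{Completion of the main theorems}
We use \cite[Proposition 2.4]{AL}, which rests on the theorem of Borichev and Tomilov \cite{BT}. It applies to a nonnegative self-adjoint operator with compact resolvent and a bounded nonnegative damping that annihilates no eigenfunction. It states that the rate $t^{-\alpha}$ is equivalent to
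\[
 \norm{P_W(s)^{-1}}=O(|s|^{1/\alpha-1}),\qquad |s|\to\infty.
\]
The hypothesis holds on $X$, because a nonzero trigonometric polynomial cannot vanish on a set of positive measure. A resolvent bound $O(s^{1-2\kappa})$ thus gives the rate $t^{-1/(2-2\kappa)}$.

Section~\ref{sec:open} now yields Theorem~\ref{thm:every} and Theorem~\ref{thm:main}(ii). Theorem~\ref{thm:meas} and Proposition~\ref{prop:vary}, with $d=1/7$, give $\kappa=1/35$ and the exponent $35/68=1/2+1/68$. This is Theorem~\ref{thm:main}(i). With a general $d$ they give the last assertion of that theorem. The exceptional sets come from Propositions~\ref{prop:fixed} and~\ref{prop:vary}, which do not involve $W$.

\subsection{Partially rectangular domains}
\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Let $u\in H_0^1(\Omega)$ satisfy $P_W(s)u=f$, with $s\ge1$. Then $s\int W|u|^2\le\norm f_2\norm u_2$. Choose $\chi\in C_c^\infty(0,l_1)$ equal to one on $[\varepsilon/2,l_1-\varepsilon/2]$. On the rectangle, with coordinates $(x,y)$, put $v=\chi(x)u$. Extend $v$ and $\chi f$ oddly, and $W$ evenly, to the torus $(\R/l_1\Z)\times(\R/2l_2\Z)$. On this torus,
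\[
 P_W(s)v=\chi f+W^{1/2}h,
\]
where $W^{1/2}h$ is the odd extension of $-2\chi'\partial_xu-\chi''u$. Since $W\ge c$ near the support of $\chi'$, Caccioppoli's inequality gives $\norm h_2^2\le Cs\norm f_2\norm u_2$.

The extended damping is bounded below on a vertical strip, so only one direction is undamped. Theorem~\ref{thm:every} and \eqref{eq:half} give
\[
 \norm v_2\le Cs^{2/3}\norm f_2+C\bigl(s^{2/3}\norm f_2\norm u_2\bigr)^{1/2}.
\]
The remaining part of $u$ is supported where $W\ge c$, so its squared norm is at most $Cs^{-1}\norm f_2\norm u_2$. Hence $\norm u_2\le Cs^{2/3}\norm f_2$. No Dirichlet eigenfunction vanishes on an open set, so \cite[Proposition 2.4]{AL} applies.
\end{proof}

\subsection{The upper limit for a universal exponent}\label{sec:strip}
The strip example of Nonnenmacher and Stahn exists on every torus. Fix a direction $q$. Let $W=0$ for $\theta\in[0,\pi]$ and $W=1$ elsewhere. Take $\nu\in(V/|q|)\Z$ large and $s^2=\nu^2+|q|^2$. Let $\chi_s(\theta)$ be a cutoff equal to one on $[0,\pi]$, which falls to zero at distance $s^{-1/2}$ from this interval and whose $r$th derivative is $O(s^{r/2})$. Then
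\[
 u=\chi_s(\theta)\sin\theta\,e^{i\nu y}
\]
defines a function on $X$ with $\norm u\ge c$. The function $P_W(s)u$ is $O(s^{1/2})$, and it is supported in a subset of $\{W=1\}$ of measure $O(s^{-1/2})$. By \eqref{eq:half},
\[
 c\le Cs^{1/4}\bigl(s^{-1}\norm{P_W(s)^{-1}}\bigr)^{1/2}.
\]
Thus $\norm{P_W(s)^{-1}}\ge cs^{1/2}$ along these frequencies, and $W$ gives no rate $t^{-\alpha}$ with $\alpha>2/3$.

\end{document}
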